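\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\eps}{\epsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
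\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Attractors for retarded SPDEs without a stochastic flow]
{Pathwise dynamics and attractors for retarded SPDEs without a stochastic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long-time behavior of retarded stochastic evolution equations whose coefficients are general Lipschitz functionals of the solution segment. The diffusion coefficient is bounded but need not be smooth in time, so discrete delays in the noise are allowed. Such equations in general have no stochastic flow. We prove that this obstruction is absent from the asymptotic dynamics. Under a dissipativity condition and a growth condition on the eigenvalues of the linear part, the latter being void in finite dimensions, there is a unique compact random attractor. It has finite fractal dimension, and on it the It\^o equation generates a H\"older continuous random dynamical system. No smallness of the time lag, the Lipschitz constants or the noise is needed. The attractor attracts every countable set of initial data whose $r$-entropy is $O(r^{-a})$ for some $a<2$, and this fails for $a=2$. The main idea is to label solutions by non-anticipating codes, which shows that the equation contracts metric entropy.
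\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to construct a pathwise random attractor, together with a random dynamical system on it, for the retarded It\^o equation
\begin{equation}\label{eq}
\left\{
\begin{aligned}
du&=(Au(t)+F(u_t))\,dt+G(u_t)\,dW(t),\qquad&& t\ge0,\\
u(t)&=\xi(t),&& t\in[-\mu,0].
\end{aligned}
\right.
\end{equation}
Here $A$ generates an analytic semigroup on a separable Hilbert space $H$, which may be finite-dimensional, $W$ is a two-sided Hilbert-valued Wiener process, and $u_t=u(t+\cdot)$ belongs to $C_\mu=C([-\mu,0];H)$, $\mu>0$. The only regularity asked of the dependence of $F$ and $G$ on the segment is Lipschitz continuity for the supremum norm. The model case is $G(u_t)=g(u(t),u(t-\mu))$.

Delays are common in models of populations, physiological control and feedback, see \cite{HV,Wu}. When a rate in front of a delayed term fluctuates, the delay enters the diffusion coefficient. Without noise, a dissipative retarded equation typically has a compact global attractor of finite dimension, a result that goes back to Mallet-Paret \cite{MP}. The stochastic counterpart is the random attractor \cite{Arn,CF}. Its usual definition presupposes a continuous stochastic flow, that is, solutions defined for all initial data outside one null set. Even without delay this is delicate for nonlinear noise, see \cite{EW}. With delay it is false in general. Mohammed \cite{Mo} proved that no version of the solution of $du=u(t-1)\,dW$ depends continuously on the initial function. Such equations are called \emph{singular}. Ghani Varzaneh, Riedel and Scheutzow \cite{GRS} showed that passing to another fixed Banach space of paths that carries the Wiener measure does not help.

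Earlier work deals with this obstruction in several ways. Additive or linear undelayed noise can be removed by a conjugation, which leads to finite-dimensional attractors \cite{HC}. Mohammed and Scheutzow \cite{MS} constructed semiflows when the diffusion coefficient smooths the past. Bessaih, Garrido-Atienza and Schmalfu{\ss} \cite{BGS}, whose paper is our starting point, obtained a random attractor for \eqref{eq} when $t\mapsto G(u_t)$ is continuously differentiable for every continuous $u$ and the time lag is small. Their hypothesis allows an integration by parts, but it excludes the model case. Attractors are also known for Young delay equations \cite{CDH}, where the noise is more regular than Brownian motion, for rough lattice equations with delay in the drift \cite{ZZH}, and in exponentially stable situations \cite{LG}. For singular equations the closest work is \cite{GRS,GR1,GR2}. There rough path theory gives a cocycle on random spaces of controlled paths, for smooth coefficients and a discrete delay in finite dimensions, and it is used to study Lyapunov exponents, invariant manifolds and stability. The idea of letting the phase space of a singular equation depend on the noise comes from these papers. For general Lipschitz functionals one has invariant measures \cite{EGS} and the mean-square approach of \cite{KL}, which do not describe the dynamics for a fixed noise path.

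We show that singularity does not prevent a pathwise description of the long-time dynamics. Assume that $G$ is bounded, that $A$ dominates the linear growth of $F$, and that the eigenvalues of $A$ satisfy the growth condition \eqref{A} below. Our main result, Theorem~\ref{main}, gives a unique compact random set $\cA(\omega)\subset C_\mu$ with the following properties.
\begin{itemize}
\item On $\cA$, equation \eqref{eq} generates a random dynamical system that leaves $\cA$ strictly invariant and is H\"older continuous of every order less than one. There is one exceptional set for all times and all points of $\cA$.
\item The fractal dimension of $\cA(\omega)$ is bounded by a deterministic constant.
\item $\cA$ attracts every initial function. It also attracts, uniformly, every countable set that can be covered by $\exp(O(r^{-a}))$ sets of diameter $r$ for some $a<2$. The convergence is almost sure along sequences of pullback times such as $-1,-2,\dots$, and it holds in probability forward in time.
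\end{itemize}
Example~\ref{sharp} shows that the exponent $a=2$ cannot be admitted. In particular, pathwise attraction of all bounded sets is impossible. To the best of our knowledge the theorem is new already for scalar equations with one discrete delay. Condition \eqref{A} is void for $H=\RR^d$. It holds for reaction-diffusion equations on an interval with pointwise delayed coefficients, and in dimensions $d\le3$ if $G$ has enough of the spatial regularity used in \cite{BGS}. No such growth condition is needed in \cite{BGS}, and we do not know whether it can be dropped here.

Our technique is to follow covering numbers of sets of solutions. Chaining in the sense of Dudley \cite{Du} has been used for attractors of flows on $\RR^d$, see \cite{DS}. Its direct use is not enough here, because the distance between two solutions has only log-normal tail bounds. We therefore compare each solution with a representative that is exchanged in the course of time, according to a non-anticipating code. Each code word determines a predictable integrand, so Gaussian estimates apply to it. This is in the spirit of the sequential covers of Rakhlin, Sridharan and Tewari \cite{RST}. The decisive point is that a set of entropy $p$ produces only $e^{o(p)}$ code words. This gives a stochastic substitute for the covering argument used for deterministic attractors. The continuity of the dynamics is proved afterwards, from the finite dimension.

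The paper is organized as follows. Section~2 contains the assumptions, the estimates for finite sets of solutions on a bounded time interval, and examples. In Section~3 we iterate these estimates and construct the attractor and the cocycle.

\section{Pathwise estimates for sets of solutions}

We begin with the model of the noise. Let $U$ be a separable Hilbert space, $\Omega=C_0(\RR;U)$ with its Borel $\sigma$-algebra $\cF$, and $\PP$ the Wiener measure with a trace-class covariance $Q$. Put $W(t,\omega)=\omega(t)$ and $\theta_t\omega=\omega(t+\cdot)-\omega(t)$. The $\sigma$-algebra $\cF_t$ is generated by the null sets and the increments of $W$ before time $t$. We need random dynamical systems whose state space depends on $\omega$, as in \cite[Section~1.9]{Arn}.

\begin{definition}\label{rds}
Let $\Omega_0\in\cF$ be a $\theta$-invariant set of full measure, and let $V(\omega)\subset C_\mu$, $\omega\in\Omega_0$, have a measurable graph. A \emph{continuous random dynamical system on $V$} is a measurable map $(t,\omega,x)\mapsto\phi(t,\omega,x)\in V(\theta_t\omega)$, continuous in $(t,x)$, such that
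\[
\phi(0,\omega,x)=x,\qquad \phi(t+s,\omega,x)=\phi(t,\theta_s\omega,\phi(s,\omega,x))
\]
for all $s,t\ge0$, $\omega\in\Omega_0$ and $x\in V(\omega)$.
\end{definition}

The following assumptions are in force throughout. The operator $-A$ is self-adjoint and has an orthonormal basis of eigenvectors $e_k$, finite or infinite, with eigenvalues $0<\lambda_1\le\lambda_2\le\dots$. There are $\nu\in[0,1/2]$ and $\sigma$ such that
\begin{equation}\label{A}
0<\sigma<1+2\nu,\qquad \sum_k\lambda_k^{-\sigma}<\infty .
\end{equation}
We write $S(t)=e^{tA}$, $|\cdot|$ for the norm of $H$, $|x|_\nu=|(-A)^\nu x|$ for the norm of $H_\nu=D((-A)^\nu)$, and $\|\cdot\|_\mu$ for the norm of $C_\mu$. Let $\|B\|_{2,\nu}$ be the Hilbert--Schmidt norm of $(-A)^\nu BQ^{1/2}$. We assume that $F$ takes values in $H$, that $\|G(x)\|_{2,\nu}<\infty$, and that for all $x,y\in C_\mu$
\begin{gather}
|F(x)-F(y)|+\|G(x)-G(y)\|_{2,\nu}\le L\|x-y\|_\mu,\label{L}\\
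|F(x)|\le\bar C_F+C_F\|x\|_\mu\quad\text{with }C_F<\lambda_1,\qquad \|G(x)\|_{2,0}\le C_G.\label{D}
\end{gather}
The positive numbers $\mu,L,\bar C_F,C_G$ are arbitrary, and $\nu=0$ is allowed.

For $s\in\RR$ and an $\cF_s$-measurable $\xi$ in $C_\mu$ there is a unique continuous adapted mild solution $u=u^{s,\xi}$, that is, $u_s=\xi$ and
\[
u(t)=S(t-s)\xi(0)+\int_s^tS(t-\tau)F(u_\tau)\,d\tau+\int_s^tS(t-\tau)G(u_\tau)\,dW(\tau),\quad t\ge s,
\]
see \cite[Chapter~7]{DZ} and \cite{TLT}. For $x\in C_\mu$ and countable $K\subset C_\mu$ we write $u^x=u^{0,x}$ and $K_t=\{u^x_t:x\in K\}$. We use three standard facts.

The first is the Markov property for finitely many solutions: given $\cF_s$, their joint law is the one obtained by freezing their segments at time $s$. The second is locality: for a predictable $\Psi$ there is one null set outside which, for every $t$, the process $\int_0^\cdot S(\cdot-s)\Psi(s)\,dW(s)$ vanishes on $[0,t]$ if $\Psi$ vanishes on $(0,t]$. The third follows from the maximal inequality for stochastic convolutions \cite{HS} and Gronwall's lemma: for $q\ge2$ and stopping times $0\le\tau\le4\mu$,
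\begin{equation}\label{two}
\EE\Big[\sup_{\tau\le t\le4\mu}|u^x(t)-u^y(t)|^q\,\Big|\,\cF_\tau\Big]\le c_q\|u^x_\tau-u^y_\tau\|_\mu^q .
\end{equation}

We now say how the size of a set $K\subset C_\mu$ is measured. Let $\|K\|=\sup_{x\in K}\|x\|_\mu$, and let $N(K,r)$ be the least number of sets of diameter at most $r$ that cover $K$. Fix $\kappa\in(0,2)$, put $\beta=1+\kappa/2\in(\kappa,2)$, and define
\begin{gather*}
\eta_j(K)=\log N(K,2^{-j}),\qquad \eta^*_j(K)=\sup_{l\ge0}2^{-\kappa l}\eta_{j+l}(K),\\
\cH(K)=\sum_{j\in\ZZ}2^{-\kappa j}\eta_j(K),\qquad \cE(K)=\|K\|^2+\cH(K).
\end{gather*}
These quantities are taken to be zero for the empty set. Note that $\eta_j(K)=0$ if $2^{-j}\ge2\|K\|$. Hence $\cE(K)<\infty$ if $\log N(K,r)=O(r^{-a})$ for some $a<\kappa$, and $\cE(K)<\infty$ implies that $K$ is relatively compact. The fractal (upper box) dimension of $K$ is $\limsup_{j\to\infty}\eta_j(K)/(j\log2)$.

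The number $N(K,r)$ does not change when $K$ is replaced by its closure. By a diagonal argument it is the supremum of $N(K',r)$ over the finite sets $K'\subset K$. Therefore all the above quantities pass to the limit along increasing unions.

In this section $T\in[2\mu,4\mu]$. Constants $C$ depend only on $A$, $\mu$, $\kappa$ and the constants in \eqref{A}--\eqref{D}. For $n\in\NN$ let $h=T/n$ and $t_i=ih$. For $Y\in C([0,T];H_\nu)$ with $Y(0)=0$, and $t\in[0,T]$, put
\[
\Delta_i=\sup\{|Y(s)-S(s-t_{i-1})Y(t_{i-1})|_\nu:\ t_{i-1}\le s\le t_i\wedge t\},\qquad 1\le i\le n,
\]
with $\sup\emptyset=0$. We use the seminorms
\[
[Y]^n_{2,t}=\Big(\sum_i\Delta_i^2\Big)^{1/2},\qquad [Y]^n_{\infty,t}=\max_i\Delta_i .
\]

\begin{lemma}\label{gauss}
Let $\Psi$ be predictable with $\|\Psi\|_{2,\nu}\le1$, and let $Z$ be its stochastic convolution. For $q>0$, with probability at least $1-2e^{-q}$,
\[
([Z]^n_{2,T})^2\le6h(n+q),\qquad ([Z]^n_{\infty,T})^2\le6h(q+\log2n).
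\]
The same holds with $\nu$ replaced by $0$.
\end{lemma}

\begin{proof}
We use a unitary dilation of the contraction semigroup $S$ on $H_\nu$, as in \cite{HS}. It bounds $\Delta_i$ by the supremum of the norm of a continuous Hilbert-valued martingale $M$ on $[t_{i-1},t_i]$ that starts at $0$ and has $\langle M\rangle\le h$. By It\^o's formula, $\cosh(a|M|)e^{-a^2\langle M\rangle/2}$ is a supermartingale for $a>0$, compare \cite{Pi}. Hence $\PP(\Delta_i>y\mid\cF_{t_{i-1}})\le2e^{-y^2/2h}$, and so $\EE[e^{\Delta_i^2/6h}\mid\cF_{t_{i-1}}]\le2$. Consequently $\EE\exp(\sum_i\Delta_i^2/6h)\le2^n$ and $\EE\exp(\max_i\Delta_i^2/6h)\le2n$. Markov's inequality finishes the proof.
\end{proof}

The next lemma is deterministic. It says that a path with bounded $[Y]^n_{2,T}$ can be described, without looking into the future, by $o(n)$ bits. The rounding rule is the error feedback familiar from sigma-delta quantization. This is where the growth rate in \eqref{A} is used.

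\begin{lemma}\label{code}
There is $\gamma_0>0$ with the following property. For every $n$ there are $m\ge0$ and Borel maps $Y\mapsto z_i(Y)\in\ZZ^m$, $1\le i\le n$, such that $z_i(Y)$ depends only on $Y|_{[0,t_i]}$ and:
\begin{enumerate}
\item[(i)] If $0\le i<n$, $z_j(Y)=z_j(Y')$ for all $j\le i$, and $t\le t_{i+1}$, then
\[
\sup_{s\le t}|Y(s)-Y'(s)|\le\tfrac1{32}+C\big([Y]^n_{\infty,t}+[Y']^n_{\infty,t}\big).
\]
\item[(ii)] For $b\ge1$ there is a set $\cZ_{n,b}\subset(\ZZ^m)^n$ with $\log\#\cZ_{n,b}\le Cb^2n^{1-\gamma_0}$ that contains $(z_1(Y),\dots,z_i(Y),0,\dots,0)$ whenever $0\le i\le n$ and $[Y]^n_{2,t_i}\le b$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{A}, $\#\{k:\lambda_k\le\Lambda\}\le C\Lambda^\sigma$. Let $m=\#\{k:\lambda_kh\le1\}\le Cn^\sigma$. Put $\vartheta_k=c\lambda_k^{-\sigma/2}$, where $c$ is such that $\sum_k\vartheta_k^2=64^{-2}$. For $k\le m$ let
\[
\alpha_k=e^{-\lambda_kh},\qquad \delta_{jk}=\langle Y(t_j)-S(h)Y(t_{j-1}),e_k\rangle .
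\]
Starting from $d_{0k}=0$, define $z_{jk}\in\ZZ$ and $d_{jk}$ by
\[
\alpha_kd_{j-1,k}+\delta_{jk}=\vartheta_kz_{jk}+d_{jk},
\]
where $\vartheta_kz_{jk}$ is the left side rounded towards zero to a multiple of $\vartheta_k$. Thus
\begin{equation}\label{round}
|d_{jk}|<\vartheta_k,\qquad \vartheta_k|z_{jk}|+|d_{jk}|=|\alpha_kd_{j-1,k}+\delta_{jk}| .
\end{equation}

(i) By induction, $\langle Y(t_j),e_k\rangle=d_{jk}+\vartheta_k\sum_{j'\le j}\alpha_k^{j-j'}z_{j'k}$. Let $j\le i$ and $t_j\le t$. The projection of $Y(t_j)-Y'(t_j)$ on the first $m$ modes then has norm at most $1/32$. On the remaining modes $S(h)$ has norm at most $e^{-1}$. So the remaining part of $Y(t_j)$ has norm at most $\lambda_1^{-\nu}(1-e^{-1})^{-1}[Y]^n_{\infty,t}$, and likewise for $Y'$. For $t_j\le s\le t_{j+1}\wedge t$ we add $\lambda_1^{-\nu}([Y]^n_{\infty,t}+[Y']^n_{\infty,t})$ to the bound at $t_j$.

(ii) Put $N_k=\sum_{j\le i}|z_{jk}|$ and $E_k=\sum_{j\le i}\delta_{jk}^2$, so that $\sum_k\lambda_k^{2\nu}E_k\le b^2$. Summing \eqref{round} over $j$ gives $\vartheta_kN_k\le\sum_{j\le i}|\delta_{jk}|\le\sqrt{nE_k}$. Squaring \eqref{round} and using the Cauchy--Schwarz inequality gives
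\[
\vartheta_k^2|z_{jk}|+d_{jk}^2\le d_{j-1,k}^2+\delta_{jk}^2/(1-\alpha_k^2).
\]
Since $1-\alpha_k^2\ge\lambda_kh/2$, we also have $\vartheta_k^2N_k\le2E_k/(\lambda_kh)$. We use the first bound for $\lambda_k\le\Lambda$ and the second for $\lambda_k>\Lambda$, and obtain
\[
\sum_{k\le m}N_k\le Cb\sqrt n\,\Lambda^{\sigma}+Cb^2n\Lambda^{-(1+2\nu-\sigma)} .
\]
For $\Lambda=n^{1/(4\sigma)}$ this is at most $B=Cb^2n^{1-2\gamma_0}$ with some $\gamma_0>0$. Let $\cZ_{n,b}$ consist of all integer arrays of $\ell^1$-norm at most $B$. It has at most $(2nm+1)^B$ elements, and $\log(2nm+1)\le Cn^{\gamma_0}$.
\end{proof}

We come to the central estimate. Its constants do not depend on the cardinality of $K$. Put $c_F=C_F/\lambda_1$ and $\rho_0=c_F+(1-c_F)e^{-\lambda_1\mu}<1$.

\begin{theorem}\label{core}
For every $\eps\in(0,1/2]$ there is $p_*\ge1$ with the following property. Let $T\in[2\mu,4\mu]$, $r>0$, $p\ge p_*$, and let $K\subset C_\mu$ be a finite set with
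\[
\diam K\le r,\qquad \log N(K,2^{-l}r)\le2^{\beta l}p\quad\text{for all }l\ge1 .
\]
Then, with probability at least $1-e^{-p}$,
\begin{enumerate}
\item[(a)] $N(K_T,r/8)\le e^{\eps p}$;
\item[(b)] $|u^x(t)-u^y(t)|\le re^{\eps p}$ for all $x,y\in K$ and $t\in[-\mu,T]$;
\item[(c)] $\|K_T\|\le\rho_0\|K\|+C(1+r)\sqrt p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Two constants $b,M\ge1$, independent of $\eps$ and $p$, will be fixed in Step~3. Put
\[
r_l=2^{-l}r,\qquad p_l=2^{\beta l}p,\qquad n_l=\lceil Mp_l\rceil,\qquad t^l_i=iT/n_l .
\]
The number $p_*$ is chosen last. By Lemma~\ref{code}(ii) we may assume that
\begin{equation}\label{large}
\log\#\cZ_{n_l,b}\le\eps p_l/2,\qquad \log(4n_l)\le\eps p_l/2\qquad\text{for all }l\ge0 .
\end{equation}
Order the elements of $K$. Let $\cP_l$ be a partition of $K$ into at most $e^{p_l}$ sets of diameter at most $r_l$, with $\cP_0=\{K\}$. Choose $l_*\ge1$ such that $\cP_{l_*}$ consists of singletons.

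\emph{Step 1: words and representatives.}
Fix $l\le l_*$. We define $\cF_{t^l_i}$-measurable words $w^l_i(x)$ for all $x\in K$ by recursion in $i$. The word $w^l_0(x)$ is the cell of $\cP_l$ that contains $x$. Given the words with index $i$, let $\pi_l(x,s)$, for $s\in(t^l_i,t^l_{i+1}]$, be the first $y\in K$ with $w^l_i(y)=w^l_i(x)$. This defines, up to time $t^l_{i+1}$, the continuous $H_\nu$-valued process
\begin{align*}
Y^l_x(t)={}&\frac1{r_l}\int_0^tS(t-s)\big(F(u^x_s)-F(u_s^{\pi_l(x,s)})\big)\,ds\\
&+\frac1{r_l}\int_0^tS(t-s)\big(G(u^x_s)-G(u_s^{\pi_l(x,s)})\big)\,dW(s).
\end{align*}
We obtain $w^l_{i+1}(x)$ by appending to $w^l_i(x)$ the symbol $z_{i+1}(Y^l_x)$ of Lemma~\ref{code}, with $n=n_l$. Note that $\pi_{l_*}(x,s)=x$.

Two points with the same word have had the same representatives. By locality, $w^l_i(x)=w^l_i(y)$ with $i<n_l$ therefore implies
\begin{equation}\label{same}
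u^x(s)-u^y(s)-S(s)(x(0)-y(0))=r_l\big(Y^l_x(s)-Y^l_y(s)\big),\qquad 0\le s\le t^l_{i+1}.
\end{equation}

Let $\cW_l=\cP_l\times\cZ_{n_l,b}$. This set is deterministic, $\#\cW_l\le e^{2p_l}$, and $\#\cW_0\le e^{\eps p/2}$. For $w=(P,z_1,\dots,z_{n_l})\in\cW_l$ and $s\in(t^l_i,t^l_{i+1}]$, let $\pi^w(s)$ be the first $y$ with $w^l_i(y)=(P,z_1,\dots,z_i)$. If there is none, let it be the first element of $K$. Each process $\pi^w$ is predictable.

\emph{Step 2: a union bound.}
For $k<l_*$ and $(w,w')\in\cW_k\times\cW_{k+1}$, consider the integrand
\[
(3Lr_k)^{-1}\big(G(u_s^{\pi^{w'}(s)})-G(u_s^{\pi^w(s)})\big),
\]
replaced by zero whenever its norm $\|\cdot\|_{2,\nu}$ exceeds one. Let $Z^{w,w'}$ be its stochastic convolution. There are at most $e^{10p_k}$ such pairs. We apply Lemma~\ref{gauss} with $q=12p_k$ and $n=n_l$ for every $l\le k$. For large $p_*$, outside an event of probability $\sum_k2(k+1)e^{-2p_k}\le e^{-p}/3$, we get
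\begin{equation}\label{good}
[Z^{w,w'}]^{n_l}_{2,T}\le\sqrt{78T}\,2^{\beta(k-l)/2},\qquad
[Z^{w,w'}]^{n_l}_{\infty,T}\le\sqrt{78T/M}\,2^{\beta(k-l)/2}
\end{equation}
for all these $k,l,w,w'$. From now on we assume \eqref{good}.

\emph{Step 3: continuity argument.}
Call $t\in[0,T]$ \emph{good} if the following hold for all $l\le l_*$ and $x\in K$:
\begin{enumerate}
\item[(G1)] $\|u^x_s-u_s^{\pi_l(x,s)}\|_\mu\le2r_l$ for $0<s\le t$;
\item[(G2)] every word $w^l_i(x)$ with $t^l_i<t$, completed by zeros, belongs to $\cW_l$.
\end{enumerate}
The good times form an interval containing $0$. It is closed because the $\pi_l(x,\cdot)$ are left-continuous. We show that it is $[0,T]$.

Let $t>0$ be good and fix $x$. Let $w_k\in\cW_k$ be the last word $w^k_i(x)$ with $t^k_i<t$, completed by zeros. Then $\pi^{w_k}=\pi_k(x,\cdot)$ on $(0,t]$. By (G1), the segments of the representatives at levels $k$ and $k+1$ differ by at most $3r_k$. So the truncation in Step~2 is inactive on $(0,t]$. The integrands telescope, and on $[0,t]$ the stochastic integral term of $Y^l_x$ equals
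\[
3L\sum_{k=l}^{l_*-1}2^{-(k-l)}Z^{w_k,w_{k+1}} .
\]
Here locality is applied to finitely many integrands, one for each $x$, $l$ and deterministic choice of the words. It therefore does not matter that $t$ and the $w_k$ are random.

In the drift term of $Y^l_x$, the difference of the values of $F$, divided by $r_l$, is bounded by $2L$. Since $|S(s)y|_\nu\le s^{-\nu}|y|$ and $\nu\le1/2$, each $\Delta_i$ of this term is at most $4L(T/n_l)^{1-\nu}\le Cn_l^{-1/2}$. As $\beta<2$ and $n_l\ge M$, we conclude from \eqref{good} that
\begin{equation}\label{Y}
[Y^l_x]^{n_l}_{2,t}\le b,\qquad [Y^l_x]^{n_l}_{\infty,t}\le bM^{-1/2},
\end{equation}
with a constant $b\ge1$ that depends only on $L,\mu,\nu,\beta$. This fixes $b$. For $t=0$, \eqref{Y} is trivial. We fix $M$ so large that \eqref{Y} makes the bound in Lemma~\ref{code}(i) at most $1/16$.

By Lemma~\ref{code}(ii), all words with $t^l_i\le t$, completed by zeros, lie in $\cW_l$. By Lemma~\ref{code}(i) and \eqref{same}, $w^l_i(x)=w^l_i(y)$ with $i<n_l$ implies
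\begin{equation}\label{close}
|u^x(s)-u^y(s)-S(s)(x(0)-y(0))|\le r_l/16,\qquad 0\le s\le t\wedge t^l_{i+1}.
\end{equation}
Since $\|x-y\|_\mu\le r_l$, it follows that $\|u^x_s-u^y_s\|_\mu\le\frac{17}{16}r_l$ for these $s$. If $t<T$, we use this with the index $i$ for which $t^l_i\le t<t^l_{i+1}$. There are finitely many $l,x,y$ and the solutions are continuous, so all times slightly larger than $t$ are good. Hence $T$ is good, \eqref{Y} and \eqref{close} hold with $t=T$, and every complete word $w^0_{n_0}(x)$ lies in $\cW_0$.

\emph{Step 4: proof of (a).}
The operator $S(\mu)$ is compact. So $K$ splits into at most $C$ classes on each of which $|S(\mu)(x(0)-y(0))|\le r/16$. Suppose that $x$ and $y$ lie in the same class and have the same complete word at level $0$. Then \eqref{close} and $T-\mu\ge\mu$ give $\|u^x_T-u^y_T\|_\mu\le r/8$. Hence $N(K_T,r/8)\le Ce^{\eps p/2}\le e^{\eps p}$ for large $p_*$.

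\emph{Step 5: proof of (b).}
Write $t_i=t^0_i$. For $w\in\cW_0$ let $y_i$ be the value of $\pi^w$ on $(t_i,t_{i+1}]$. It is $\cF_{t_i}$-measurable, and $y_0$ is the first element of $K$. We use \eqref{two} with $q=4/\eps$. Outside an event of probability $n_0\,\#\cW_0\,c_qe^{-2p}\le e^{-p}/3$,
\[
\sup_{t_i\le t\le T}|u^{y_i}(t)-u^{y_{i-1}}(t)|\le e^{\eps p/2}\|u^{y_i}_{t_i}-u^{y_{i-1}}_{t_i}\|_\mu
\]
for all $w\in\cW_0$ and $1\le i<n_0$. Let $w$ be the complete word of $x$. Then $y_{i-1}=\pi_0(y_i,t_i)$, so the last norm is at most $2r$ by (G1). For $t\in(t_i,t_{i+1}]$ we obtain
\[
|u^x(t)-u^{y_0}(t)|\le|u^x(t)-u^{y_i}(t)|+\sum_{j=1}^i|u^{y_j}(t)-u^{y_{j-1}}(t)|\le2rn_0e^{\eps p/2}.
\]
Together with \eqref{large} this gives (b).

\emph{Step 6: proof of (c).}
For $w\in\cW_0$ let $V^w$ be the stochastic convolution of $G(u_s^{\pi^w(s)})$. By \eqref{D} and Lemma~\ref{gauss} with $n=1$ and $q=2p$, all the $V^w$ are bounded in $H$ by $C\sqrt p$, outside an event of probability $e^{-p}/3$. By \eqref{Y}, $|Y^0_x(t)|\le\lambda_1^{-\nu}b\sqrt{n_0}\le C\sqrt p$. If $w$ is the complete word of $x$, then
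\[
u^x(t)=S(t)x(0)+\int_0^tS(t-s)F(u_s^{\pi^w(s)})\,ds+V^w(t)+rY^0_x(t).
\]
Let $R$ be the maximum of $|u^x(t)|$ over $x\in K$ and $t\in[-\mu,T]$. With $\zeta=C(1+r)\sqrt p$ we find
\[
|u^x(t)|\le e^{-\lambda_1t}\|K\|+(1-e^{-\lambda_1t})c_FR+\zeta,\qquad 0\le t\le T .
\]
Hence $R\le\max\{\|K\|,c_FR\}+\zeta$, which implies $R\le\|K\|+\zeta/(1-c_F)$. Inserting this bound for $t\ge\mu$ gives (c).
\end{proof}

We apply the theorem to the small pieces of an arbitrary finite set. The outcome is that the entropy at one scale is controlled mainly by the earlier entropy at the next coarser scale.

\begin{lemma}\label{step}
There are $C_0\ge1$ and weights $a_l\ge0$, $l\ge0$, with
\[
\sum_la_l=1,\qquad \rho_1:=\sum_la_l2^{\kappa(l-1)}<1,
\]
such that for all finite $K\subset C_\mu$, $T\in[2\mu,4\mu]$ and $j\in\ZZ$,
\[
\EE e^{X_j}\le C_0,\qquad\text{where}\quad X_j=\Big(\eta_j(K_T)-\sum_la_l\eta_{j-1+l}(K)\Big)^+ .
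\]
\end{lemma}

\begin{proof}
Put $a_l=\eps2^{-\beta l}$ for $l\ge1$ and $a_0=1-\sum_{l\ge1}a_l$. Since $\beta>\kappa$, we can fix $\eps\le1/2$ so small that $a_0>0$ and $\rho_1<1$.

Let $\Gamma_j\subset K$ be a maximal set with mutual distances greater than $2^{-j}$. Then $\#\Gamma_j\le e^{\eta_j(K)}$, and $\Gamma_j=K$ for large $j$. Give each point of $\Gamma_{j+1}$ a parent in $\Gamma_j$ at distance at most $2^{-j}$, and group the points of $K$ by their ancestors in $\Gamma_j$. This yields nested partitions whose cells at level $j$ have diameter at most $2^{2-j}$.

For a cell $P$ of level $j$, let $m_l(P)$ be the number of cells of level $j+l$ inside $P$, and let $p(P)=\sum_{l\ge1}2^{-\beta l}\log m_l(P)$. Theorem~\ref{core} applies to $P$ with $r=2^{2-j}$ and every $p\ge\max\{p(P),p_*\}$. Integrating the tail bound in (a), we get
\[
\EE N(P_T,2^{-j-1})\le Ce^{\eps p(P)}=C\prod_{l\ge1}m_l(P)^{a_l}.
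\]
We sum over $P$ and use H\"older's inequality and $\sum_Pm_l(P)\le e^{\eta_{j+l}(K)}$, $l\ge0$. This gives $\EE N(K_T,2^{-j-1})\le C\exp(\sum_la_l\eta_{j+l}(K))$, which is the claim for $X_{j+1}$.
\end{proof}

The next lemma takes the place of an absorbing ball.

\begin{lemma}\label{lyap}
There are $\delta\in(0,1]$ and $\rho\in(0,1)$ such that $\cV(K)=\cH(K)+\delta\|K\|^2$ satisfies
\[
\EE\cV(K_T)\le\rho\cV(K)+C
\]
for all finite $K\subset C_\mu$ and $T\in[2\mu,4\mu]$.
\end{lemma}

\begin{proof}
We have $\eta_l(K)\le2^{\kappa l}\cH(K)$. So $K$ splits into at most $e^{\cH(K)}$ sets of diameter at most one. Theorem~\ref{core}, with $\eps=1/2$ and $r=1$, applies to each of them for $p\ge\max\{\cH(K),p_*\}$. Thus
\[
\PP\big(\|K_T\|>\rho_0\|K\|+C\sqrt p\,\big)\le e^{\cH(K)-p}
\]
for these $p$. Since $(\rho_0a+y)^2\le\rho_0a^2+y^2/(1-\rho_0)$, it follows that
\begin{equation}\label{radius}
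v:=\EE\|K_T\|^2\le\rho_0\|K\|^2+C(1+\cH(K)).
\end{equation}
Outside the event $E_j=\{2\|K_T\|>2^{-j}\}$ we have $\eta_j(K_T)=0$, and $\PP(E_j)\le4^{j+1}v$. By Lemma~\ref{step} and H\"older's inequality, $\EE[X_j1_{E_j}]\le C\PP(E_j)^{\beta/2}$. Hence
\[
\EE\cH(K_T)\le\rho_1\cH(K)+C\sum_{j\in\ZZ}2^{-\kappa j}\min\{1,4^{j+1}v\}^{\beta/2}\le\rho_1\cH(K)+Cv^{\kappa/2}.
\]
Choose $c>1$ with $c\rho_0<1$. As $\kappa<2$, we have $Cv^{\kappa/2}\le(c-1)\delta v+C_\delta$. Together with \eqref{radius} this gives
\[
\EE\cV(K_T)\le(\rho_1+c\delta C)\cH(K)+c\rho_0\delta\|K\|^2+C'_\delta .
\]
It remains to take $\delta$ small.
\end{proof}

We shall also need a modulus of continuity that is uniform in the initial time. For $\alpha\in(0,1)$ and $j\in\NN$, call a set $\cS$ of continuous paths \emph{$(\alpha,j)$-unstable} if there are $v,v'\in\cS$ and $t\in[0,\mu]$ such that
\[
\|v_t-v'_t\|_\mu<2^{-j},\qquad \sup_{t\le s\le2\mu}|v(s)-v'(s)|>2^{-\alpha j}.
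\]

\begin{lemma}\label{cont}
Let $\alpha\in(0,1)$ and $D\ge1$. There is $j_0$ such that, for $j\ge j_0$ and every finite $K$ with $\eta^*_{2j}(K)\le2Dj$, the set $\{u^x:x\in K\}$ is $(\alpha,j)$-unstable with probability at most $2^{-j}$.
\end{lemma}

\begin{proof}
Split $K$ into at most $e^{2Dj}$ sets of diameter at most $4^{-j}$, and choose a center in each. Apply Theorem~\ref{core}(b) to each set, with $T=2\mu$, $r=4^{-j}$, $p=(2D+1)j$ and $\eps=(\log2)/(2D+1)$. Outside an event of probability $e^{-j}$, every solution stays within $2^{-j}$ of the solution from its center on $[-\mu,2\mu]$.

For two centers $x,y$, let $\tau$ be the first time in $[0,\mu]$ with $\|u^x_\tau-u^y_\tau\|_\mu\le3\cdot2^{-j}$. By \eqref{two}, the probability that this time exists and $\sup_{[\tau,2\mu]}|u^x-u^y|>2^{-\alpha j-1}$ is at most $c_q6^q2^{-q(1-\alpha)j}$. We fix $q$ so large that the sum over the at most $e^{4Dj}$ pairs is at most $e^{-j}$ for large $j$. The claim follows, since $2^{1-j}+2^{-\alpha j-1}\le2^{-\alpha j}$ and $2e^{-j}\le2^{-j}$ for large $j$.
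\end{proof}

We close the section with examples.

\begin{example}
For $H=\RR^d$, condition \eqref{A} is void. The assumptions hold for
\[
du=\big(-\lambda u(t)+f(u(t),u(t-\mu))\big)\,dt+g(u(t),u(t-\mu))\,dW
\]
with any $\lambda>0$ and any bounded Lipschitz functions $f,g$. These may also depend on further delays, on integrals of $u_t$ against finite measures, or on $\|u_t\|_\mu$.

For the Dirichlet Laplacian on $H=U=L^2(0,1)$, condition \eqref{A} holds with $\nu=0$. Suppose that the eigenvalues $q_k$ and eigenfunctions $\psi_k$ of $Q$ satisfy $\sum_kq_k\|\psi_k\|_\infty^2<\infty$. Then the same $f$ and $g$, acting pointwise, satisfy \eqref{L} and \eqref{D}. More generally, if $\lambda_k$ is of order $k^{2a/d}$, as for elliptic operators of order $2a$ in dimension $d$, then \eqref{A} can be met exactly when $d<2a(1+2\nu)$. For $d\le3$ this includes fourth order operators with $\nu=0$ and the Laplacian with $\nu>1/4$.
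\end{example}

\begin{example}\label{sharp}
The following variant of Mohammed's example \cite{Mo} shows that a restriction on the entropy of the attracted sets is necessary. Let $H=\RR^2$, $\mu=1$, let $W$ be a standard scalar Brownian motion, and consider
\[
du^{(1)}=-u^{(1)}dt,\qquad du^{(2)}=-u^{(2)}dt+g(u^{(1)}(t-1))\,dW,
\]
where $g$ is bounded and Lipschitz and $g(a)=a$ for $|a|\le4$. Let $\chi_{nk}$, $n\ge0$, $1\le k\le2^n$, be the tent functions of height one over the dyadic intervals of length $2^{-n}$ in $[-1,0]$. Let $K$ consist of all $(\xi,0)$, where $\xi$ is a finite sum $\sum c_{nk}2^{-n/2}\chi_{nk}$ with $c_{nk}\in\{0,\pm1\}$. Then $\|K\|\le4$, and truncating the sums shows that $\log N(K,r)=O(r^{-2})$.

For $t\ge1$ we have $u^{(2)}(t)=e^{-t}\int_0^1e^s\xi(s-1)\,dW(s)$. Its supremum over $K$ is $e^{-t}\sum_n\zeta_n$, where
\[
\zeta_n=2^{-n/2}\sum_k\Big|\int_0^1e^s\chi_{nk}(s-1)\,dW(s)\Big| .
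\]
The terms of $\zeta_n$ are independent, $\inf_n\EE\zeta_n>0$, and $\operatorname{Var}\zeta_n\le C2^{-n}$. Hence $\sum_n\zeta_n=\infty$ almost surely. So $K$ is relatively compact, but $K_t$ is unbounded for all $t\ge1$. This equation satisfies our assumptions, has no continuous flow on $C_\mu$, and no bounded random set attracts $K$.
\end{example}

\section{Existence of random attractors}

Since there is no flow, we formulate attraction for countably many solutions at a time. A \emph{family at time $s$} is a nonempty, at most countable collection $\Xi$ of $\cF_s$-measurable random variables in $C_\mu$. We also regard it as the random set of their values. For $t\ge s$ put $\Phi_{s,t}\Xi=\{u^{s,\xi}_t:\xi\in\Xi\}$, which is a family at time $t$. By the Markov property, Lemmas~\ref{step}--\ref{cont} hold for finite families, conditionally on the past. By monotone convergence, Lemmas~\ref{lyap} and~\ref{cont} hold in this form for all families.

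Let $\bX=(s_n,\Xi_n)_{n\in\NN}$, where the $s_n$ are real numbers and $\Xi_n$ is a family at time $s_n$. We call $\bX$ \emph{tempered} if
\[
\sum_ne^{\gamma s_n}\big(1+\cE(\Xi_n)\big)<\infty\quad\text{almost surely, for every }\gamma>0 .
\]
This forces $s_n\to-\infty$. The class of tempered sequences is denoted by $\cD$. For instance, it contains $(s_n,K_n)_n$ if $s_n\le-cn$ for some $c>0$ and the $K_n$ are deterministic countable sets with $\sup_n\cE(K_n)<\infty$. Two tempered sequences can be merged into one. We write $\dist$ for the Hausdorff semidistance in $C_\mu$.

\begin{definition}\label{attr}
A \emph{random attractor} of \eqref{eq} is a pair $(\cA,\phi)$, defined on a $\theta$-invariant set $\Omega_0\in\cF$ of full measure, with the following properties.
\begin{enumerate}
\item[(i)] $\cA$ is an $\cF_0$-measurable nonempty compact random subset of $C_\mu$, and $\EE\log(1+\cE(\cA))<\infty$.
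\item[(ii)] $\phi$ is a continuous random dynamical system on $\cA$, and $\phi(t,\omega,\cA(\omega))=\cA(\theta_t\omega)$ for all $t\ge0$ and $\omega\in\Omega_0$.
\item[(iii)] If $\xi$ is $\cF_0$-measurable and $\xi\in\cA$ almost surely, then almost surely $\phi(t,\omega,\xi(\omega))=u^{0,\xi}_t(\omega)$ for all $t\ge0$.
\item[(iv)] For every $(s_n,\Xi_n)_n\in\cD$, $\dist(\Phi_{s_n,0}\Xi_n,\cA)\to0$ almost surely.
\end{enumerate}
\end{definition}

We first show that, after a time proportional to $j$, a family looks finite-dimensional at scale $2^{-j}$.

\begin{lemma}\label{dim}
There are $J\in\NN$ and $D\ge1$ such that, for every $j\ge1$ and every family $\Xi$ at time $s=-2\mu Jj$,
\[
\PP\big(\eta^*_j(\Phi_{s,0}\Xi)>Dj\big)\le2^{-j}\big(C+\EE\cH(\Xi)\big).
\]
\end{lemma}

\begin{proof}
It suffices to consider finite families. For a nonnegative sequence $f$ on $\ZZ$ put $(\Pi f)_i=\sum_la_lf_{i-1+l}$. This is an averaging operator, and it multiplies the sequence $(2^{\kappa i})_i$ by $\rho_1$. Choose $J$ with $\rho_1^J\le2^{-\kappa-1}$ and put $n=Jj$. We apply Lemma~\ref{step} on $n$ consecutive intervals of length $2\mu$, and denote by $X^{(k)}$ the sequence $(X_i)_i$ of the $k$-th interval. Since $\eta_i(\Xi)\le2^{\kappa i}\cH(\Xi)$, we obtain
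\[
\eta_{j+l}(\Phi_{s,0}\Xi)\le2^{\kappa l}2^{-j}\cH(\Xi)+\Sigma_l,\qquad \Sigma_l=\sum_{k=1}^n(\Pi^{n-k}X^{(k)})_{j+l}.
\]
Jensen's inequality and successive conditioning give $\EE e^{\Sigma_l}\le C_0^n$. Take $D=2+J\log C_0$. The probability in question is at most
\[
\PP(\cH(\Xi)>2^j)+C_0^{n}\sum_{l\ge0}\exp\big(-2^{\kappa l}(D-1)j\big)\le2^{-j}\EE\cH(\Xi)+Ce^{-j}.\qedhere
\]
\end{proof}

From now on $D$ is this constant. The attractor will be built from entire trajectories. Let $\cC=C(\RR;H)$ with a complete metric $d\le1$ for locally uniform convergence, and let $\Theta_tv=v(t+\cdot)$. For $\cS\subset\cC$ write $\cS|_t=\{v_t:v\in\cS\}$. We regard $u^{s,\xi}$ as an element of $\cC$ by extending it as a constant to the left of $s-\mu$. For $\bX\in\cD$ and $N\ge0$ put
\[
\cT_N=\{u^{s_n,\xi}:s_n\le-N,\ \xi\in\Xi_n\},\qquad \Lambda(\bX)=\bigcap_N\overline{\cT_N}.
\]
The sets $\cT_N$ decrease with $N$.

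\begin{lemma}\label{tail}
There is a constant $C_*$ such that, for all $\bX\in\cD$, $t\in\RR$ and $j\ge1$,
\[
\EE\lim_{N\to\infty}\cE(\cT_N|_t)\le C_*,\qquad \lim_{N\to\infty}\PP\big(\eta^*_j(\cT_N|_t)>Dj\big)\le C_*2^{-j}.
\]
\end{lemma}

\begin{proof}
We start with a bound for a union $K=K^1\cup\dots\cup K^m$. We have $\eta_j(K)\le\log m+\sum_i\eta_j(K^i)$, and $\eta_j(K)=0$ if $2^{-j}\ge2\|K\|$. So $\cH(K)\le\sum_i\cH(K^i)+C\|K\|^\kappa\log m$. Fix $c>1$ with $\rho'=c\rho<1$. By Young's inequality,
\begin{equation}\label{union}
\cV(K)\le c\sum_i\cV(K^i)+Cm .
\end{equation}

After a shift of time we may take $t=0$. Let $T=2\mu$ and choose $\gamma>0$ with $\rho'e^{2\gamma T}<1$. Replace all members of $\Xi_n$ by $0$ on the event $\{\cE(\Xi_n)>e^{-\gamma s_n}\}\in\cF_{s_n}$. Almost surely this affects only finitely many $n$, so neither limit in the lemma changes. We may thus assume that $\cE(\Xi_n)\le e^{-\gamma s_n}$.

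Let $I_k=\{n:-(k+2)T<s_n\le-(k+1)T\}$. Since $\sum_ne^{\gamma s_n}<\infty$, we have $\#I_k\le C_\bX e^{\gamma kT}$, where $C_\bX$ denotes deterministic constants depending on $\bX$. Fix $k_0<k_1$. Let $\Xi^k$ be the union of the families $\Phi_{s_n,-kT}\Xi_n$ over all $n\in I_{k'}$ with $\max\{k,k_0\}\le k'\le k_1$. It is empty for $k>k_1$. For $0\le k\le k_1$ it consists of the image of $\Xi^{k+1}$ and, if $k\ge k_0$, of $\#I_k$ families that have evolved for a time in $[2\mu,4\mu)$. By Lemma~\ref{lyap} and \eqref{union},
\[
\EE\cV(\Xi^k)\le\rho'\EE\cV(\Xi^{k+1})+C+C_\bX e^{2\gamma kT}1_{\{k\ge k_0\}}.
\]
We iterate and let $k_1\to\infty$. With $N=(k_0+1)T$ this gives, for $0\le k\le k_0$,
\[
\EE\cV(\cT_N|_{-kT})\le\frac C{1-\rho'}+C_\bX\sum_{k'\ge k_0}(\rho')^{k'-k}e^{2\gamma k'T}.
\]
For fixed $k$ the sum tends to zero as $k_0\to\infty$. The case $k=0$ gives the first claim, because $\cE\le\cV/\delta$. The case $k=Jj$ and Lemma~\ref{dim} give the second.
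\end{proof}

The constant $C_*$ does not depend on $\bX$. This allows us to collect all the limit sets in one compact set. We use an essential supremum, as Crauel and Scheutzow \cite{CS} do for minimal attractors.

\begin{lemma}\label{entire}
There is a nonempty compact random set $\cU\subset\cC$ such that, for every $t\in\RR$:
\begin{enumerate}
\item[(i)] $\cU|_t$ is $\cF_t$-measurable, $\EE\cE(\cU|_t)\le C_*$, and $\PP(\eta_j(\cU|_t)>Dj)\le C_*2^{-j}$ for $j\ge1$;
\item[(ii)] $\dist(\cT_N|_t,\cU|_t)\to0$ almost surely, for every $\bX\in\cD$;
\item[(iii)] $\cU(\theta_t\omega)=\Theta_t\cU(\omega)$ almost surely.
\end{enumerate}
Moreover, $\cU$ is the closure of an increasing union of sets $\Lambda(\bX_k)$ with $\bX_k\in\cD$.
\end{lemma}

\begin{proof}
Let $\bX\in\cD$. By Lemma~\ref{tail}, almost surely for every $t\in\mu\ZZ$ the set $\cT_N|_t$ is relatively compact for large $N$. By a diagonal argument, every sequence $v^i\in\overline{\cT_{N_i}}$ with $N_i\to\infty$ has a subsequence that converges in $\cC$. Its limit lies in $\Lambda(\bX)$. Hence $\Lambda(\bX)$ is nonempty and compact, and both $\cT_N\to\Lambda(\bX)$ and $\cT_N|_t\to\Lambda(\bX)|_t$ in the Hausdorff distance. In particular, $\Lambda(\bX)$ is a random set and $\Lambda(\bX)|_t$ is $\cF_t$-measurable. By Lemma~\ref{tail} it satisfies the bounds in (i).

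Let $(v^i)$ now be dense in $\cC$, and put $I(\cS)=\sum_i2^{-i}\EE\,d(v^i,\cS)$ for a closed random set $\cS$. Merging two sequences in $\cD$ produces the union of their limit sets. So there are $\bX_k\in\cD$ such that $\Lambda(\bX_k)$ increases and $I(\Lambda(\bX_k))$ tends to $\inf_{\bX\in\cD}I(\Lambda(\bX))$. Let $\cU$ be the closure of $\bigcup_k\Lambda(\bX_k)$. Then (i) follows by monotone convergence. Thus the sets $\cU|_t$, $t\in\mu\ZZ$, are almost surely relatively compact, and $\cU$ is compact. For any $\bX\in\cD$,
\[
I(\cU\cup\Lambda(\bX))=\lim_kI(\Lambda(\bX_k)\cup\Lambda(\bX))\ge I(\cU).
\]
Hence $d(v^i,\cU\cup\Lambda(\bX))=d(v^i,\cU)$ almost surely for all $i$, which means that $\Lambda(\bX)\subset\cU$ almost surely. This proves (ii). It also characterizes $\cU$, up to null sets, as the smallest closed random set that contains each $\Lambda(\bX)$ almost surely.

The map $\bX\mapsto\bX^t=(s_n+t,\Xi_n\circ\theta_t)_n$ is a bijection of $\cD$. By uniqueness of solutions, $\Lambda(\bX)(\theta_t\omega)=\Theta_t\Lambda(\bX^t)(\omega)$ almost surely. So (iii) follows from the characterization.
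\end{proof}

Next we prove that a trajectory in $\cU$ is determined, forward in time, by one of its segments. The same estimate will identify it with an It\^o solution.

\begin{lemma}\label{holder}
Let $\xi$ be $\cF_0$-measurable and $\alpha\in(0,1)$. Almost surely there is $c(\omega)<\infty$ such that
\[
\sup_{t\le s\le2\mu}|v(s)-v'(s)|\le c(\omega)\|v_t-v'_t\|_\mu^\alpha
\]
for all $t\in[0,\mu]$ and all $v,v'\in\cU\cup\{u^{0,\xi}\}$.
\end{lemma}

\begin{proof}
Write $B_j(\cS)$ for the event that $\cS\cup\{u^{0,\xi}\}$ is $(\alpha,j)$-unstable. Adding a point to a set increases $\eta^*_{2j}$ by at most $\log2$. We apply Lemma~\ref{cont}, with $D+1$ in place of $D$, to the family $\cT_N|_0\cup\{\xi\}$. With Lemma~\ref{tail} we get, for every $\bX\in\cD$ and $j\ge j_0$,
\[
\lim_{N\to\infty}\PP(B_j(\cT_N))\le2^{-j}+C_*4^{-j}.
\]
Instability is defined by strict inequalities for two paths. Hence $B_j(\overline\cS)=B_j(\cS)$, and $B_j$ commutes with increasing unions. The same bound therefore holds for $\PP(B_j(\Lambda(\bX)))$, and then for $\PP(B_j(\cU))$. By the Borel--Cantelli lemma, almost surely $B_j(\cU)$ occurs for finitely many $j$ only. Since the paths in $\cU\cup\{u^{0,\xi}\}$ are uniformly bounded on $[-\mu,2\mu]$, the estimate follows.
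\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Assume \eqref{A}, \eqref{L} and \eqref{D}. Then equation \eqref{eq} has a random attractor $(\cA,\phi)$. It is unique up to a null set and does not depend on $\kappa\in(0,2)$. Moreover:
\begin{enumerate}
\item[(a)] for every $\omega\in\Omega_0$, the fractal dimension of $\cA(\omega)$ in $C_\mu$ is at most the deterministic number $D/\log2$;
\item[(b)] for every $\omega\in\Omega_0$ and $\alpha\in(0,1)$, the map $\phi(t,\omega,\cdot)$ is $\alpha$-H\"older continuous on $\cA(\omega)$, locally uniformly in $t\ge0$;
\item[(c)] for all $R,\eps>0$,
\[
\lim_{t\to\infty}\ \sup_{K}\ \PP\big(\dist(K_t,\cA(\theta_t\omega))>\eps\big)=0,
\]
where $K$ runs over the countable sets with $\cE(K)\le R$. This includes all single points $x\in C_\mu$ with $\|x\|_\mu^2\le R$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: removal of the exceptional sets.}
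Let $\cK$ be the Polish space of nonempty compact subsets of $\cC$, on which $\Theta$ acts continuously. Let $\cK_0$ be the set of all $\cS\in\cK$ with the following two properties. First, for all $a<a'$ and $\alpha\in(0,1)$ there is $c$ such that
\begin{equation}\label{hol}
\|v_{t'}-v'_{t'}\|_\mu\le c\|v_t-v'_t\|_\mu^\alpha\qquad\text{for }v,v'\in\cS,\ a\le t\le t'\le a' .
\end{equation}
Second, $\cS|_t$ has fractal dimension at most $D/\log2$ for all $t\in\ZZ$. These properties reduce to countably many Borel conditions. An $\alpha$-H\"older map multiplies the dimension by at most $1/\alpha$. So, given the first property, the second one holds for all real $t$. Thus $\cK_0$ is a $\Theta$-invariant Borel set.

We claim that $\cU\in\cK_0$ almost surely. The dimension bound follows from Lemma~\ref{entire}(i) and the Borel--Cantelli lemma. By Lemma~\ref{entire}(iii), Lemma~\ref{holder} remains true after a shift by any multiple of $\mu$. Composing finitely many of these estimates, with rational exponents close to one, gives \eqref{hol}.

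We now use the standard method for making an almost equivariant map equivariant, see \cite[Appendix~B]{Zi}. Take a Borel version of $\cU:\Omega\to\cK$. Let $\Omega_0$ be the set of $\omega$ for which $t\mapsto\Theta_{-t}\cU(\theta_t\omega)$ is Lebesgue-almost everywhere equal to a constant $\tilde\cU(\omega)\in\cK_0$. Both $\Omega_0$ and $\tilde\cU$ are Borel, as one sees by embedding $\cK$ measurably in $[0,1]$ and integrating in $t$. By Lemma~\ref{entire}(iii) and Fubini's theorem, $\PP(\Omega_0)=1$ and $\tilde\cU=\cU$ almost surely. Since Lebesgue measure is translation invariant, $\Omega_0$ is $\theta$-invariant and
\begin{equation}\label{perfect}
\tilde\cU(\theta_t\omega)=\Theta_t\tilde\cU(\omega)\qquad\text{for all }t\in\RR,\ \omega\in\Omega_0 .
\end{equation}

\emph{Step 2: existence.}
For $\omega\in\Omega_0$ define
\[
\cA(\omega)=\tilde\cU(\omega)|_0,\qquad \phi(t,\omega,v_0)=v_t\quad\text{for }v\in\tilde\cU(\omega),\ t\ge0 .
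\]
By \eqref{hol}, $\phi$ is well defined, satisfies (b), and is continuous in $(t,x)$. Statement (a) holds by the definition of $\cK_0$. Strict invariance and the cocycle property follow from \eqref{perfect}. The set of $(t,\cS,x,y)$ for which some $v\in\cS$ has $v_0=x$ and $v_t=y$ is closed in $\RR^+\times\cK\times C_\mu\times C_\mu$. Hence $\phi$ has a Borel graph and is Borel measurable. This proves Definition~\ref{attr}(ii). Properties (i) and (iv) follow from Lemma~\ref{entire}.

Let $\xi$ be as in Definition~\ref{attr}(iii). By Lemma~\ref{holder} with $t=0$, almost surely $u^{0,\xi}$ agrees on $[-\mu,2\mu]$ with every $v\in\cU$ such that $v_0=\xi$. So (iii) holds for $t\le2\mu$, and $u^{0,\xi}_{2\mu}$ is an $\cF_{2\mu}$-measurable point of $\cU|_{2\mu}$. We repeat the argument on the following intervals of length $2\mu$.

\emph{Step 3: uniqueness.}
Let $(\cA',\phi')$ satisfy Definition~\ref{attr}(i)--(iii). Choose $\cF_0$-measurable selections $\xi_i$ that are dense in $\cA'$, see \cite[Chapter~III]{CV}, and put $\Xi_n=\{\xi_i\circ\theta_{-n}:i\in\NN\}$. By (i) and the Borel--Cantelli lemma, $(-n,\Xi_n)_n$ is tempered. By (ii) and (iii), $\Phi_{-n,0}\Xi_n$ is almost surely dense in $\cA'(\omega)$. As $\cA$ attracts this sequence, $\cA'\subset\cA$ almost surely. If $\cA'$ also satisfies (iv), the reverse inclusion follows by symmetry. Then $\phi'=\phi$ almost surely, by (iii) and continuity.

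By Lemma~\ref{entire}(i) there is an integrable random integer $j_1\ge1$ with $\eta_j(\cA)\le D\max\{j,j_1\}$ for all $j\in\ZZ$. If $\cE$ is formed with any other exponent $\kappa'\in(0,2)$, then $\cE(\cA)\le C_{\kappa'}Dj_1(1+\|\cA\|^2)$. So $(\cA,\phi)$ satisfies (i)--(iii) for $\kappa'$ as well, and $\cA$ is contained in the attractor for $\kappa'$. By symmetry the two coincide.

\emph{Step 4: forward attraction.}
If (c) fails, there are $t_n\ge n$ and sets $K^n$ with $\cE(K^n)\le R$ for which the probabilities stay away from zero. The sequence $(-t_n,K^n)_n$ is tempered. Since $\theta_{t_n}$ preserves $\PP$, this contradicts Definition~\ref{attr}(iv).
\end{proof}

\begin{remark}
Step 3 shows that $\cA$ contains every adapted invariant set that satisfies Definition~\ref{attr}(i)--(iii). For example, if $G$ vanishes on a finite-dimensional compact invariant set of the deterministic equation, then $\cA(\omega)$ contains that set. So the attractor need not be a single point.
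\end{remark}

\end{document}
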